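\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{hyp}{Hypotheses I--II}
\def\Proof{\medskip\noindent{\it Proof --- \ }}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}[1]{\mathrm{e}^{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
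\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf On the logarithmic negativity of two half-lines in massive 1+1 dimensional quantum field theories}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{6mm}
\centerline{\bf Abstract}
\vspace{3mm}
We determine the large-distance behaviour of the logarithmic negativity between two half-lines in massive 1+1 dimensional quantum field theories that satisfy modular nuclearity, the Sinh-Gordon model among them. It depends only on the mass and the multiplicity of the lightest particle, as the replica method predicts, but it is twice as large as the predicted value. The proof uses neither replicas nor integrability.

\tableofcontents

\section{Introduction}

The vacuum of a quantum field theory is entangled across any two spacelike separated regions. When the regions do not touch, their joint state is mixed, and entropies no longer distinguish entanglement from classical correlation. The standard computable substitute is the logarithmic negativity of Vidal and Werner \cite{ViW}, the logarithm of the trace norm of the partially transposed state. It vanishes on separable states and bounds the distillable entanglement from above.

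In field theory the negativity is usually computed by the replica method of Calabrese, Cardy and Tonni \cite{CCT}. One evaluates the even moments of the partially transposed density matrix and continues their order to one. For massive theories in 1+1 dimensions, the moments are correlation functions of the twist fields of \cite{CCD}, whose form factors are constrained even without integrability \cite{Do}. On this basis Blondeau-Fournier, Castro-Alvaredo and Doyon \cite{BCD} put forward a universal law for two half-lines at a large distance $r$. According to it, and whatever the scattering matrix, each particle of mass $m$ contributes to the logarithmic negativity the amount $\mathcal{B}(mr)$, where
\begin{equation}\label{defB}
\mathcal{B}(x)=\frac{x^2}{2\pi^2}\Big[K_0(x)^2+\frac{K_0(x)K_1(x)}{x}-K_1(x)^2\Big]\;\underset{x\to\infty}{\sim}\;\frac{\ex{-2x}}{8\pi x}
\end{equation}
and $K_0,K_1$ are modified Bessel functions. The derivation keeps the two-particle term of a form factor series and then continues it in the number of replicas. Higher terms were studied for the free boson in \cite{BC}.

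Much less has been proved. Verch and Werner \cite{VeW} deduced from the Reeh--Schlieder property that the partial transpose of the vacuum is not positive, but their argument gives no rate. Hollands and Sanders \cite{HS} obtained upper bounds, roughly of order $\ex{-mr}$, on the relative entropy of entanglement of two half-lines in the integrable models constructed by Lechner \cite{Le,AL}. Panebianco and Wegener \cite{PW} bounded the mutual information in the same models. To our knowledge, the large-distance asymptotics of the negativity has not been established in any interacting model.

This work settles the question for all theories that have isolated particles and satisfy modular nuclearity at some distance. If the lightest mass $m$ occurs $\nu$ times, then the logarithmic negativity equals $2\nu\,\mathcal{B}(mr)$, up to a relative error smaller than any power of $r$. So the universality and the Bessel function structure predicted in \cite{BCD} hold, while the predicted amplitude is too small by a factor of two. We also show that, under the usual spectral assumption, the norm distance from the vacuum to the separable states decays with exponent exactly $2m$.

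Our organising principle has a parallel in the work of Kozlowski and Simon \cite{KS} on multipoint functions of the Sinh-Gordon model. They fix the number of particles passing between consecutive operators, regroup these particles into lines joining pairs of operators, and move the rapidity of each line off the real axis, where spacelike separation produces damping. The $S$-matrix then appears through one factor for each crossing of two lines. We apply a truncation in particle number to the partially transposed state itself rather than to its moments. Only the term with a single line between the two half-lines turns out to matter. Its negative part is controlled by four-point functions, which we arrange so that no particle passes between the second and the third operator. No lines can then cross, and this is the source of the universality. We assume no integrability. The borrowed tools are the creation operators of Haag--Ruelle theory \cite{Ar}, the Birman--Schwinger principle \cite{Si}, and the use of nuclear decompositions to bound entanglement, as in \cite{HS}.

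Here is the plan. Section \ref{S2} fixes the framework: Subsection \ref{S21} recalls the modular objects, Subsection \ref{S22} states the hypotheses and Subsection \ref{S23} defines the negativity. Section \ref{S3} reduces the problem to the exchange of one particle. Subsection \ref{S31} carries out the truncation, Subsection \ref{S32} builds operators that create prescribed one-particle states, and Subsection \ref{S33} confines the exchanged particle to a narrow window of boost energies. Section \ref{S4} contains the results. After the estimates of Subsection \ref{S41}, the negativity is computed in Subsection \ref{S42} and the distance to the separable states is bounded in Subsection \ref{S43}. A short conclusion follows, and Appendix \ref{App} evaluates the trace that produces \eqref{defB}.

\section{The wedge algebras \& the partially transposed vacuum}\label{S2}

\subsection{The modular objects}\label{S21}

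The causal completion of the right half-line is the wedge $W=\{y\in\R^{1,1}:y_1>|y_0|\}$. A theory is given by a von Neumann algebra $\M$ on a Hilbert space $\mathcal{H}$, a strongly continuous unitary representation $U$ of the translations whose spectrum lies in the closed forward cone, and an invariant unit vector $\Omega$. We require that $\Omega$ be cyclic and separating for $\M$, and that $\alpha_y=\operatorname{Ad}U(y)$ map $\M$ into itself for $y\in W$. The algebra $\M$ describes the right half-line and its commutant $\M'$ the left one. We write $\omega=\scal{\Omega}{\cdot\,\Omega}$ and denote the Hamiltonian by $H$. Scalar products are linear in the second entry.

Let $\Delta=\ex{-2\pi\K}$ and $J$ be the modular operator and conjugation of $(\M,\Omega)$. By Borchers' theorem \cite{Bo}, $\Delta^{\ii t}$ acts on the translations as the boost of rapidity $-2\pi t$, and $JU(y)J=U(-y)$. In particular $J$ commutes with $H$ and with the mass operator. We call $\K$ the boost energy and set
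\begin{equation}
\xi_A=\Delta^{1/4}A\Omega ,\qquad\text{so that}\qquad J\xi_A=\xi_{A^*},\qquad A\in\M .
\end{equation}
By the spectrum condition, the boosted translation by $(0,s)$, $s\geq0$, is a bounded analytic function of the rapidity in the strip of width $\pi$ above the real axis. Its value at $\ii\pi/2$ is $\ex{-sH}$. This gives the contour shift
\begin{equation}\label{shift}
\Delta^{1/4}U(0,s)A\Omega=\ex{-sH}\xi_A,\qquad s\geq0,\quad A\in\M .
\end{equation}

For a bounded operator $Z$ and a test function $F(k)=\int\check F(t)\ex{-2\pi\ii tk}\dd t$, we put $Z[F]=\int\check F(t)\Delta^{\ii t}Z\Delta^{-\ii t}\dd t$. It belongs to $\M$ if $Z$ does, and
\begin{equation}\label{smear}
Z[F]\Omega=F(\K)Z\Omega,\qquad \|Z[F]\|\leq C\|F\|_{H^1}\|Z\|,\qquad \|F\|_{H^1}=\|F\|_{L^2}+\|F'\|_{L^2}.
\end{equation}

We shall mostly work on $\N=\M\,\overline{\otimes}\,\M$ with the state $\sigma=\omega\otimes\omega$. Its vector and modular objects are $\bO=\Omega\otimes\Omega$, $\bD=\Delta\otimes\Delta$ and $\bJ=J\otimes J$. An \emph{effect} is an element $e$ with $0\leq e\leq1$. For $\zeta\in\mathcal{H}\otimes\mathcal{H}$, let $\Lambda_\zeta(Y)=\scal{\zeta}{\bD^{1/4}Y\bO}$.

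\begin{lemma}\label{Lbasic}
Let $e\in\N$ be an effect.
\begin{itemize}
\item[(i)] One has $\|\bD^{1/4}e\bO\|\leq\sigma(e)^{1/2}$.
\item[(ii)] If $\zeta$ has boost energy in $[j-2,j+2]$, then $\|\Lambda_\zeta\|\leq C\ex{-\pi|j|/2}\|\zeta\|$ and $|\Lambda_\zeta(e)|\leq C\ex{-\pi|j|/2}\|\zeta\|\,\sigma(e)^{1/2}$.
\item[(iii)] If $\zeta=\bD^{1/4}X\bO$ with $X\in\N$, then $|\Lambda_\zeta(e)|\leq\|X\|\,\sigma(e)$.
\end{itemize}
The same statements hold for $(\M,\omega)$.
\end{lemma}

\Proof One has $\|\bD^{1/2}e\bO\|=\|e\bO\|\leq\sigma(e)^{1/2}$, and (i) follows by the Cauchy--Schwarz inequality. For (ii), use the smaller of the two bounds given by $\Lambda_\zeta(Y)=\scal{\bD^{1/4}\zeta}{Y\bO}=\scal{\bD^{-1/4}\zeta}{\bJ Y^*\bO}$. In case (iii), $\Lambda_\zeta(e)=\scal{e^{1/2}\bO}{\bJ X\bJ\,e^{1/2}\bO}$, because $\bJ X\bJ$ commutes with $\N$. \qed

\subsection{The hypotheses on the model}\label{S22}

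\begin{hyp}
\leavevmode
\begin{itemize}
\item[{\bf I)}] There are $m>0$ and $\mu>3m/2$ such that the subspace of masses below $\mu$ is the sum of $\Cx\Omega$ and finitely many irreducible representations of the Poincar\'e group. These have masses $m_a\geq m$, and exactly $\nu\geq1$ of them have mass $m$.
\item[{\bf II)}] For some $s>0$, the map $\Xi:\M\to\mathcal{H}$, $A\mapsto\Delta^{1/4}U(0,s)A\Omega$, is nuclear.
\end{itemize}
\end{hyp}

Hypothesis {\bf II)} is the modular nuclearity condition of Buchholz, D'Antoni and Longo \cite{BDL}, required here at a single distance, which may be large. It holds for the free massive scalar field \cite{BL}. By \cite{Le,AL}, it also holds in the model attached to any scalar factorising $S$-matrix which satisfies $S(0)=-1$ and is bounded and analytic in a strip wider than the physical one on both sides. This class contains the Ising model and the Sinh-Gordon model at every coupling. In all these examples Hypothesis {\bf I)} holds with $\nu=1$ and $\mu=2m$.

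Each particle species $a$ is realised on $L^2(\R,\dd\theta)$. The translation $U(y)$ multiplies by $\ex{\ii m_a(y_0\cosh\theta-y_1\sinh\theta)}$ and $\K=\ii\partial_\theta$. With a suitable basis of the multiplicity spaces, $J$ is complex conjugation. The Fourier transform $\hat f(k)=(2\pi)^{-1/2}\int\ex{\ii k\theta}f(\theta)\dd\theta$ turns $\K$ into multiplication by $k$. We write $Fe_a$ for the vector of species $a$ whose Fourier transform is $F$. The space of the lightest particles is denoted $\h=L^2(\R)\otimes\Cx^\nu$.

\subsection{The partial transposition}\label{S23}

The joint state of the half-lines $]-\infty,0[$ and $]r,\infty[$ is $\omega_r(A'\otimes B)=\scal{\Omega}{A'U(0,r)B\Omega}$, with $A'\in\M'$ and $B\in\M$. The linear anti-isomorphism $A\mapsto JA^*J$ from $\M$ onto $\M'$ plays the role of a transposition. Composing $\omega_r$ with it in the first factor and using \eqref{shift} gives
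\begin{equation}\label{PT}
\omega_r^\Gamma(A\otimes B)=\scal{JA\Omega}{U(0,r)B\Omega}=\scal{J\xi_A}{\ex{-rH}\xi_B},\qquad A,B\in\M .
\end{equation}
This functional is hermitian and unital. For $r\geq2s$, Lemma \ref{Ltrunc} below shows that $\omega_r^\Gamma$ and $\omega_r$ extend normally to $\N$ and to $\M'\,\overline{\otimes}\,\M$, respectively.

\begin{defin}
The logarithmic negativity of the two half-lines is $\mathcal{E}(r)=\ln\|\omega_r^\Gamma\|$.
\end{defin}

The norm does not depend on the anti-isomorphism chosen. For type I factors the same definition gives the quantity of \cite{ViW}. By the Jordan decomposition,
\begin{equation}\label{neg}
\mathcal{E}(r)=\ln\big(1+2\mathfrak{n}(r)\big),\qquad \mathfrak{n}(r)=\sup\big\{-\omega_r^\Gamma(e)\;:\;e\in\N\text{ is an effect}\big\}.
\end{equation}

\section{Toward the negativity: the truncated representation}\label{S3}

From now on $r$ is large, $n$ is a fixed positive integer, and
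\begin{equation}
x=mr,\qquad \eps=\ex{-x},\qquad \kappa_0=x/\pi,\qquad R=n\ln x .
\end{equation}
A quantity is \emph{polynomially bounded} if it is $O(x^C)$ for some $C$, which may depend on $n$. It is \emph{negligible} if it is $O(x^{-p})$ for every $p$. The symbol $\approx$ means equality up to a negligible term, uniformly in all indices.

\subsection{Truncation in the number of exchanged particles}\label{S31}

Insert the spectral decomposition of the mass between the two vectors in \eqref{PT}. This gives
\begin{equation}\label{trunc}
\omega_r^\Gamma=\sigma+\sum_a\delta^{(a)}+\delta^>,\qquad \delta^{(a)}(A\otimes B)=\int_\R\ex{-m_ar\cosh\theta}\,\xi_A^a(\theta)\,\xi_B^a(\theta)\,\dd\theta ,
\end{equation}
where $\xi^a_A$ is the component of species $a$ and $\delta^>$ collects the masses in $[\mu,\infty[$.

The negativity will be of order $\eps^2$, up to powers of $x$. The norm of $\delta^>$ need not be smaller than that. We therefore measure errors in a weaker norm, which lets $\sigma$ absorb part of them:
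\begin{equation}
\|\delta\|_r=\sup\Big\{\frac{|\delta(e)|}{\sigma(e)+\eps^2}\;:\;e\in\N\text{ is an effect}\Big\}.
\end{equation}
For $0\leq\gamma\leq1$ one has the implication
\begin{equation}\label{convert}
|\delta(e)|\leq c\,\sigma(e)^\gamma\ \text{ for all effects }e\qquad\Longrightarrow\qquad\|\delta\|_r\leq c\,\eps^{2\gamma-2}.
\end{equation}

\begin{lemma}\label{Ltrunc}
For $r\geq2s$, the functionals $\omega_r^\Gamma$ and $\delta^>$ are absolutely convergent sums of products of normal functionals. For $\delta^>$, the sum of the norms of the terms is $O(\ex{-\mu r})$. Moreover, $\|\delta^>\|_r\leq C\ex{-(\mu-3m/2)r}$.
\end{lemma}

\Proof By Hypothesis {\bf II)}, $\Xi A=\sum_jc_j\varphi_j(A)v_j$ with $\|\varphi_j\|\leq1$, $\|v_j\|=1$, $c_j\geq0$ and $c=\sum_jc_j<\infty$. All matrix elements of $\Xi$ are normal, so we may replace each $\varphi_j$ by its normal part. Let $Q$ be the projection onto the masses in $[\mu,\infty[$. By \eqref{shift},
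\begin{equation}\label{series}
\delta^>=\sum_{i,j}c_ic_j\,\scal{Jv_i}{Q\ex{-(r-2s)H}v_j}\;\varphi_i\otimes\varphi_j .
\end{equation}
The same formula without $Q$ gives $\omega_r^\Gamma$. This proves the first two claims.

Identify $\mathcal{H}\otimes\mathcal{H}$ with the Hilbert--Schmidt operators through $\xi\otimes\xi'\mapsto|\xi'\rangle\langle J\xi|$. Let $\Theta(Y)$ be the operator that corresponds to $(\ex{-sH}\otimes\ex{-sH})\bD^{1/4}Y\bO$. Then
\begin{equation*}
\Theta(Y)=\sum_{i,j}c_ic_j\,(\varphi_i\otimes\varphi_j)(Y)\,|v_j\rangle\langle Jv_i|,\qquad\delta^>(Y)=\Tr\big[Q\ex{-(r-2s)H}\Theta(Y)\big].
\end{equation*}
Indeed, the first identity holds on elementary tensors and both of its sides are normal in $Y$.

The sum factorises as $\Theta(Y)=D_1\Gamma(Y)D_2^*$. Here $D_1,D_2:\ell^2\to\mathcal{H}$ have columns $\sqrt{c_j}\,v_j$ and $\sqrt{c_i}\,Jv_i$, and $\Gamma(Y)_{ji}=\sqrt{c_ic_j}\,(\varphi_i\otimes\varphi_j)(Y)$. The three factors have Hilbert--Schmidt norms at most $\sqrt c$, $c\|Y\|$ and $\sqrt c$. H\"older's inequality for Schatten classes thus gives $\|\Theta(e)\|_{2/3}\leq c^2$ for every effect $e$. Lemma \ref{Lbasic}(i) gives $\|\Theta(e)\|_2\leq\sigma(e)^{1/2}$. Hence
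\begin{equation*}
\|\Theta(e)\|_1\leq\|\Theta(e)\|_{2/3}^{1/2}\,\|\Theta(e)\|_2^{1/2}\leq c\,\sigma(e)^{1/4}.
\end{equation*}
Since $H\geq\mu$ on the range of $Q$, we get $|\delta^>(e)|\leq C\ex{-\mu r}\sigma(e)^{1/4}$, and \eqref{convert} applies. \qed

\subsection{Creating one particle from within the wedge}\label{S32}

Fix a non-zero $F_0\in C_c^\infty(]1,2[)$. The map that sends $\Psi\in\mathcal{H}$ to the value at $\theta=0$ of the $\h$-component of $F_0(\K)\Psi$ is bounded and onto $\Cx^\nu$. As $\M\Omega$ is dense, there are $A_1^0,\dots,A_\nu^0\in\M$ such that the $A_a^0\Omega$ are sent to the standard basis. Put
\begin{equation}\label{defA}
A_a=A_a^0[F_0],\qquad \widetilde A_a=A_a^0[\ex{\pi k/2}F_0],\qquad\text{so that}\qquad\xi_{\widetilde A_a}=A_a\Omega\perp\Omega .
\end{equation}
Let $\psi(\theta)$ be the $\nu\times\nu$ matrix whose $a$-th column is the $\h$-component of $A_a\Omega$. It is smooth and bounded, and $\psi(0)=1$.

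The first lemma concerns large boost energies. Its last estimate says that no particle passes through the middle of the four-point function of the operators $b_a(F)$.

\begin{lemma}\label{LHR}
For $\kappa$ large and $1\leq a\leq\nu$, there are linear maps $F\mapsto b_a(F)\in\M$, defined on smooth functions supported in $|k-\kappa|\leq\kappa^{1/5}$, with the following properties. For every $p$ and every real $z$,
\begin{gather}
\|b_a(F)\|\leq C\kappa\|F\|_{H^1},\qquad\Delta^zb_a(F)\Omega=b_a(\ex{-2\pi zk}F)\Omega,\label{b1}\\
\|b_a(F)\Omega-Fe_a\|\leq C_p\kappa^{-p}\|F\|_{H^1},\label{b2}\\
\big\|b_a(F_1)^*b_{a'}(F_2)\Omega-\scal{F_1e_a}{F_2e_{a'}}\Omega\big\|\leq C_p\kappa^{-p}\|F_1\|_{H^1}\|F_2\|_{H^1}.\label{b3}
\end{gather}
\end{lemma}

\Proof Choose $\theta_0>0$ and $\phi\in C_c^\infty(]0,\infty[)$ such that $\phi(\theta_0)=1$ and $\psi$ is invertible on the support of $\phi$. Choose Schwartz functions $h_{ca}$ on $\R^{1,1}$ whose Fourier transforms have compact support in the open forward cone, meet the spectrum only on the shell of mass $m$, and equal $\phi(\theta)(\psi(\theta)^{-1})_{ca}$ there. This is possible because that shell is isolated. With $L=\kappa/(m\cosh\theta_0)$, set
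\begin{equation*}
Z_a=\sum_c\int_{\R^{1,1}}h_{ca}\big(y-(0,L)\big)\,\alpha_y(A_c)\,\dd^2y .
\end{equation*}
Let $Z_a^W\in\M$ be the same integral restricted to $y\in W$. Then $\|Z_a-Z_a^W\|=O(\kappa^{-p})$ for every $p$. Moreover $Z_a\Omega=we_a$, where
\begin{equation*}
w(k)=\frac1{\sqrt{2\pi}}\int\ex{\ii\kappa(\theta-\sinh\theta/\cosh\theta_0)}\;\ex{\ii(k-\kappa)\theta}\phi(\theta)\,\dd\theta .
\end{equation*}

On the support of $\phi$, the phase has the single non-degenerate critical point $\theta_0$. For $|k-\kappa|\leq\kappa^{1/5}$, the amplitude has $C^2$ norm $O(\kappa^{2/5})$. The stationary phase formula \cite[Theorem 7.7.5]{Ho} then gives a leading term of modulus $c\kappa^{-1/2}$, with $c>0$, and an error $O(\kappa^{-3/5})$. Also $|w'|\leq C$. Hence $\|F/w\|_{H^1}\leq C\kappa\|F\|_{H^1}$. Define $b_a(F)=Z_a^W[F/w]$. Then \eqref{b1} and \eqref{b2} follow from \eqref{smear}, since $Z_a[F/w]\Omega=Fe_a$.

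For \eqref{b3}, consider the vector $(\Delta^{\ii t}Z_a\Delta^{-\ii t})^*\Delta^{\ii t'}Z_{a'}\Omega$. Its energy-momentum support consists of differences $q=q_2-q_1$, where $q_2$ has mass $m$ and $q_1$ lies in the open forward cone. A non-zero point $q$ of the spectrum has mass at least $m$, so $q_2=q_1+q$ would have mass larger than $m$. The vector is therefore a multiple of $\Omega$. After integration over $t$ and $t'$, the left side of \eqref{b3} vanishes if $Z^W$ is replaced by $Z$. Restoring $Z^W$ costs the stated error. \qed

\medskip
Fix an even function $\rho\in C_c^\infty(]-1,1[)$, $\rho\geq0$, such that the translates $\rho_j=\rho(\cdot-j)$, $j\in\mathbb{Z}$, sum to one. Put
\begin{equation}
g_{j,a,\theta}=(2\pi)^{-1/2}\,\ex{\ii k\theta}\rho_j\,e_a .
\end{equation}
Then $\|g_{j,a,\theta}\|\leq1$, $Jg_{j,a,\theta}=g_{-j,a,\theta}$ and $\scal{g_{j,a,\theta}}{\xi}=(\rho_j(\K)\xi)^a(\theta)$.

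\begin{lemma}\label{Lcell}
There is a constant $C_0$, independent of $n$, with the following property. For each lightest species $a$, each $\theta\in\R$ and each $j$ in one of the two ranges below, there exists $X\in\M$ such that $\xi_X\approx g_{j,a,\theta}$ and
\begin{equation*}
\|X\|\leq x^{C_0}\ex{\pi|j|/2}\quad\text{if }x^{1/4}\leq|j|\leq2x,\qquad\qquad\|X\|\leq x^{C_0}\ex{x/10}\quad\text{if }|j|\leq x^{1/3}.
\end{equation*}
\end{lemma}

\Proof Applying the modular group reduces the claim to $\theta=0$. Put $F=(2\pi)^{-1/2}\rho_j$. In the first range, for $j>0$, take $X=b_a(\ex{\pi k/2}F)$ with $\kappa=j$. Then $\xi_X=b_a(F)\Omega$, and Lemma \ref{LHR} gives the claim. The adjoint $X^*$ serves for $-j$.

In the second range, let $Z_c=\alpha_{(0,r/10)}(\widetilde A_c)$. By \eqref{shift} and \eqref{defA}, $\xi_{Z_c}=\ex{-rH/10}A_c\Omega$. The part of this vector orthogonal to $\h$ has norm $O(\ex{-m'r/10})$ for some $m'>m$. Its part in $\h$ has as Fourier transform the $c$-th column of
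\begin{equation*}
M(k)=\frac1{\sqrt{2\pi}}\int\ex{\ii k\theta}\,\ex{-\frac x{10}\cosh\theta}\psi(\theta)\,\dd\theta=\ex{-x/10}\sqrt{10/x}\;\big(1+o(1)\big).
\end{equation*}
The asymptotics follows from Laplace's method and is uniform in $|k|\leq x^{1/3}+1$. Also $\|M'(k)\|\leq C\ex{-x/10}$. Thus $X=\sum_cZ_c\big[F\,(M^{-1})_{ca}\big]$ has norm $O(x\,\ex{x/10})$. The $\h$-component of $\xi_X$ is exactly $Fe_a$, and the rest has norm $O(x\,\ex{-(m'-m)r/10})$. \qed

\subsection{The window representation}\label{S33}

Let $\mathcal{W}=\{j\in\mathbb{Z}:|j-\kappa_0|\leq R\}$ and $\chi=\sum_{j\in\mathcal{W}}\rho_j$. This function equals $1$ for $|k-\kappa_0|\leq R-1$ and vanishes for $|k-\kappa_0|\geq R+1$. On $\h$, introduce
\begin{equation}\label{DTS}
D=\eps^{-1}\Delta^{1/2}=\ex{-\pi(\K-\kappa_0)},\qquad T=\eps^{-1}\ex{-rH}=\ex{-x(\cosh\theta-1)},\qquad S=\chi(\K)D^{1/2}T^{1/2}.
\end{equation}
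The operator $S$ is Hilbert--Schmidt, with polynomially bounded norm $\|S\|_2$. Define the isometries $\iota_\pm:\h\to\mathcal{H}\otimes\mathcal{H}$ by $\iota_\pm f=(f\otimes\Omega\pm\Omega\otimes f)/\sqrt2$. For $Y\in\N$, write $Y^\pm=\iota_\pm^*Y\iota_\pm$.

\begin{prop}\label{Pwin}
There is a constant $C_1\geq0$, independent of $n$, such that for $x$ large
\begin{equation}\label{win}
\omega_r^\Gamma=\sigma+\delta^{\mathcal{W}}+\delta',\qquad\delta^{\mathcal{W}}(Y)=\eps^2\Tr\big[SS^*(Y^+-Y^-)\big],\qquad\|\delta'\|_r\leq\eta:=x^{C_1}\ex{-\pi R/4}.
\end{equation}
\end{prop}

\Proof Inserting the partition of unity at both ends of the line in \eqref{trunc} gives
\begin{equation}\label{cells}
\delta^{(a)}=\sum_{i,j\in\mathbb{Z}}\delta^{(a)}_{ij},\qquad\delta_{ij}^{(a)}=\int\ex{-m_ar\cosh\theta}\,\Lambda_{g_{i,a,\theta}\otimes g_{j,a,\theta}}\,\dd\theta .
\end{equation}
The weight has total mass $2K_0(m_ar)\leq\ex{-m_ar}$. Apply Lemma \ref{Lbasic}(ii) first to each factor separately, and then to the product together with \eqref{convert}. This yields
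\begin{equation}\label{two}
\|\delta^{(a)}_{ij}\|\leq C\ex{-m_ar}\,\ex{-\pi(|i|+|j|)/2},\qquad\qquad\|\delta_{ij}^{(a)}\|_r\leq C\ex{-(m_a-m)r}\,\ex{-\pi|i+j|/2}.
\end{equation}
By the first bound, the series converges in norm, and the terms with $\max(|i|,|j|)>2x$ have total norm $O(\eps\,\ex{-\pi x})$. They are thus negligible for $\|\cdot\|_r$. There remain $O(x^2)$ terms. By the second bound, those with $m_a>m$ are negligible. So is $\delta^>$, by Lemma \ref{Ltrunc}.

Let $\delta^{\mathcal{W}}$ be the sum of the terms with $m_a=m$ and $(i,j)\in(-\mathcal{W}\times\mathcal{W})\cup(\mathcal{W}\times-\mathcal{W})$. Since $J\chi(-\K)=\chi(\K)J$, the part indexed by $-\mathcal{W}\times\mathcal{W}$ takes on $A\otimes B$ the value
\begin{equation*}
\scal{\chi(\K)\Delta^{1/4}A^*\Omega}{\ex{-rH}\chi(\K)\Delta^{1/4}B\Omega}_{\h}=\eps^2\scal{\Omega}{A\,SS^*B\Omega},
\end{equation*}
where $SS^*$ is extended by zero outside $\h$. The other part is obtained by exchanging $A$ and $B$. For $f\in\h$ and $Y=A\otimes B$ one has
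\begin{equation*}
\scal{f}{(Y^+-Y^-)f}=\scal{\Omega}{Af}\scal{f}{B\Omega}+\scal{\Omega}{Bf}\scal{f}{A\Omega}.
\end{equation*}
Diagonalising $SS^*$ gives the formula for $\delta^{\mathcal{W}}$ on elementary tensors, and then on $\N$ by normality.

Consider finally a term with $m_a=m$ and $|i|,|j|\leq2x$ that does not belong to $\delta^{\mathcal{W}}$. If $|i+j|\geq R/2$, then \eqref{two} gives $\|\delta_{ij}^{(a)}\|_r\leq C\ex{-\pi R/4}$. Otherwise $|i|$ and $|j|$ differ by less than $R/2$, and they do not both lie in $\mathcal{W}$. This leaves two cases.
\begin{itemize}
\item $|i|+|j|\geq2\kappa_0+R$. The first bound in \eqref{two} gives $\|\delta_{ij}^{(a)}\|_r\leq C\eps^{-1}\ex{-\pi\kappa_0-\pi R/2}=C\ex{-\pi R/2}$.
\item $|i|+|j|\leq2\kappa_0-R$. The indices $i$ and $j$ lie in a common range of Lemma \ref{Lcell}. Hence $g_{i,a,\theta}\otimes g_{j,a,\theta}=\bD^{1/4}X\bO+\zeta$, where $\zeta$ is negligible and $\eps\|X\|\leq x^{2C_0}\max(\ex{-\pi R/2},\ex{-4x/5})$. Lemma \ref{Lbasic}(iii),(i) and \eqref{convert} give $\eps\|\Lambda_{g_{i,a,\theta}\otimes g_{j,a,\theta}}\|_r\leq\eps\|X\|+\|\zeta\|$, uniformly in $\theta$.
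\end{itemize}
Summing the $O(x^2)$ bounds proves the claim with $C_1=2C_0+3$. \qed

\section{The negativity proper}\label{S4}

\subsection{Some auxiliary estimates}\label{S41}

Let $\h_R\subset\h$ be the spectral subspace of $\K$ for the interval $I=[\kappa_0-R-2,\kappa_0+R+2]$, whose length we call $\ell$. On $\h_R$ the operators $D^{\pm1}$ are polynomially bounded. For $u\in[1/2,2]$, define
\begin{equation}
\mathsf{A}_u=SS^*-uD^2\quad\text{on }\h_R,\qquad\qquad\mathsf{L}=T^{1/2}\frac1{2\cosh\pi\K}\,T^{1/2}\quad\text{on }\h .
\end{equation}
Let $P$ be the projection onto the positive spectrum of $\mathsf{A}_u$. Appendix \ref{App} shows that
\begin{equation}\label{traces}
0\leq\mathsf{L}\leq1/2,\qquad\Tr\mathsf{L}=O(1),\qquad\eps^2\Tr\mathsf{L}^2=\nu\,\mathcal{B}(x).
\end{equation}

We also need a finite frame. Take a smooth $\chi_1:\R\to[0,1]$ with $|\chi_1'|\leq C$, supported in $I$ and equal to $1$ for $|k-\kappa_0|\leq R+1$. Enumerate as $f_1,\dots,f_d$ the vectors
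\begin{equation}
\ell^{-1/2}\chi_1(k)\,\ex{2\pi\ii qk/\ell}\,e_a,\qquad q\in\mathbb{Z},\quad|q|\leq x,\quad1\leq a\leq\nu .
\end{equation}
Thus $d=O(x)$. The map $V:\Cx^d\to\h_R$ with columns $f_i$ is an isometry followed by $\chi_1(\K)$, hence a contraction. Put $\Pi=VV^*$ and $G=V^*V$.

\begin{lemma}\label{LBS}
Uniformly in $u\in[1/2,2]$, the following holds.
\begin{itemize}
\item[(i)] $\Tr(\mathsf{A}_uP)=u^{-1}\Tr\mathsf{L}^2+O(\ex{-\pi R/2})$.
\item[(ii)] The rank of $P$ is polynomially bounded. For $j\in\{0,-1\}$, the operators $(1-\Pi)D^jS$ and $(1-\Pi)D^jP$ have negligible Hilbert--Schmidt norm.
\end{itemize}
\end{lemma}

\Proof For $\lambda\geq0$, let $N(\lambda)$ be the number of eigenvalues of $\mathsf{A}_u$ above $\lambda$. By the Birman--Schwinger principle, it equals the number of eigenvalues above $1$ of $S^*(\lambda+uD^2)^{-1}S$. In particular, $N(0)\leq\Tr[S^*(uD^2)^{-1}S]$ is polynomially bounded. For $\lambda>0$,
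\begin{equation}\label{BS}
S^*(\lambda+uD^2)^{-1}S=\frac1{\sqrt{\lambda u}}\;T^{1/2}\frac{\chi(\K)^2}{2\cosh\pi(\K-\kappa_\lambda)}\,T^{1/2},\qquad\kappa_\lambda=\kappa_0+\frac1{2\pi}\ln\frac u\lambda .
\end{equation}
Multiplication by $\ex{\ii\kappa_\lambda\theta}$ shifts $\K$ and commutes with $T$. So, without the factor $\chi^2$, the right side of \eqref{BS} is unitarily equivalent to $\mathsf{L}/\sqrt{\lambda u}$.

Let $t_j$ be the eigenvalues of $\mathsf{L}$. As $\chi^2\leq1$, we have $N(\lambda)\leq\#\{j:t_j>\sqrt{\lambda u}\}$. Therefore
\begin{equation*}
\Tr(\mathsf{A}_uP)=\int_0^\infty N(\lambda)\,\dd\lambda\leq u^{-1}\sum_jt_j^2 .
\end{equation*}
For $\ex{-\pi R}\leq\lambda/u\leq\ex{\pi R}$ one has $|\kappa_\lambda-\kappa_0|\leq R/2$. Removing $\chi^2$ then changes the function of $\K$ in \eqref{BS} by at most $\gamma=\ex{-\pi(R/2-1)}$. Hence $N(\lambda)\geq\#\{j:t_j>\sqrt{\lambda u}+\gamma\}$. For larger $\lambda$ this also holds, the right side being zero. Since $u\ex{-\pi R}\leq\gamma^2/u$, integration gives
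\begin{equation*}
\Tr(\mathsf{A}_uP)\geq u^{-1}\sum_j\big[(t_j-\gamma)_+^2-\gamma^2\big]_+\geq u^{-1}\sum_j\big(t_j^2-2\gamma t_j\big).
\end{equation*}
Together with \eqref{traces}, this proves (i).

Let $F$ be smooth and supported in $|k-\kappa_0|\leq R+1$. Expanding $F$ in a Fourier series on $I$ shows that $\|(1-\Pi)Fe_a\|\leq(\ell/2\pi x)^p\|F^{(p)}\|_{L^2}$ for every $p$. Assume that $|F^{(p)}|\leq C_px^C$, with $C$ independent of $p$. Then
\begin{equation*}
\big\|(1-\Pi)F(\K)T^{1/2}\big\|_2^2=\frac1{2\pi}\sum_a\int\ex{-x(\cosh\theta-1)}\,\big\|(1-\Pi)\,\ex{\ii k\theta}Fe_a\big\|^2\,\dd\theta
\end{equation*}
is negligible. This covers $D^jS$.

A unit eigenvector $v$ of $\mathsf{A}_u$ with eigenvalue $\lambda>0$ satisfies $D^jv=F(\K)T^{1/2}S^*v$, where $F(\K)=\chi(\K)D^{j+1/2}(\lambda+uD^2)^{-1}$. This $F$ obeys the assumption above, uniformly in $\lambda$. Summing over an orthonormal eigenbasis of the range of $P$ completes (ii). \qed

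\medskip
The next lemma realises the frame inside $\N$. The factor $\eps^{-1}$ in its first relation is essential, because the effects that matter have probability of order $\eps^2$.

\begin{lemma}\label{Lrow}
There are $B_1,\dots,B_d\in\N$, each a sum of two elementary tensors of norm $O(x^2)$, and $W_1,\dots,W_d\in\N$ with $\sum_iW_iW_i^*\leq1$, such that both families $X_i=B_i$ and $X_i=W_i$ satisfy
\begin{equation}\label{row}
\eps^{-1}\bJ X_i^*\bO\approx\iota_-Df_i,\qquad X_i^*\,\iota_-f_j\approx G_{ij}\bO,\qquad X_i^*\,\iota_+f_j\approx0 .
\end{equation}
\end{lemma}

\Proof Write $f_i=Fe_a$, so that $\|F\|_{H^1}=O(x)$. Apply Lemma \ref{LHR} with $\kappa=\kappa_0$, and set $b_i=b_a(F)$ and $\tilde b_i=b_a(\ex{-\pi(k-\kappa_0)}F)$. Then $\|b_i\|=O(x^2)$, the norm of $\tilde b_i$ is polynomially bounded, and
\begin{equation*}
b_i\Omega\approx f_i,\qquad\tilde b_i\Omega\approx Df_i,\qquad b_i^*b_j\Omega\approx G_{ij}\Omega,\qquad b_i^*\Omega=J\Delta^{1/2}b_i\Omega=\eps J\tilde b_i\Omega .
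\end{equation*}
Put $B_i=(b_i\otimes1-1\otimes b_i)/\sqrt2$, and define $\widetilde B_i$ from $\tilde b_i$ in the same way. Then
\begin{equation}\label{comm}
B_i^*\bO=\eps\,\bJ\widetilde B_i\bJ\,\bO ,
\end{equation}
which gives the first relation for $B_i$. The other two follow by expanding $B_i^*(b_j\otimes1\mp1\otimes b_j)\bO$. The mixed terms contain the negligible vector $b_i^*\Omega$.

Let $\mathbf{B}$ be the row $(B_1,\dots,B_d)$, let $\Phi(y)=\min(1,y^{-1/2})$, and define the row $(W_1,\dots,W_d)=\mathbf{B}\,\Phi(\mathbf{B}^*\mathbf{B})$. It is a contraction, so $\sum_iW_iW_i^*\leq1$.

Take a unit eigenvector $v\in\Cx^d$ of $G$, with eigenvalue $\beta\in[0,1]$. Since $B_i^*B_j\bO\approx G_{ij}\bO$, the vector $(\mathbf{B}^*\mathbf{B}-\beta)(\bO\otimes v)$ is negligible. Moreover $|\Phi(y)-1|\leq|y-\beta|$ for all $y\geq0$. Hence $(\Phi(\mathbf{B}^*\mathbf{B})-1)(\bO\otimes v)$ is negligible too. As $d=O(x)$, the entries $\Psi_{ij}\in\N$ of $\Phi(\mathbf{B}^*\mathbf{B})-1$ satisfy $\Psi_{ij}\bO\approx0$. They also have norm at most one.

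Now $W_i^*=B_i^*+\sum_l\Psi_{il}B_l^*$, so the last two relations in \eqref{row} pass from $B_i$ to $W_i$. For the first one, \eqref{comm} and $\bJ\widetilde B_l\bJ\in\N'$ give $\eps^{-1}\Psi_{il}B_l^*\bO=\bJ\widetilde B_l\bJ\,\Psi_{il}\bO\approx0$. \qed

\subsection{Closed form of the large-distance asymptotics}\label{S42}

\begin{prop}\label{Pmain}
Uniformly in $u\in[1/2,2]$,
\begin{equation}\label{sup}
\eps^{-2}\sup\big\{-\delta^{\mathcal{W}}(e)-u\sigma(e)\;:\;e\in\N\text{ is an effect}\big\}\approx\Tr(\mathsf{A}_uP).
\end{equation}
Moreover, the positive operator $Y=\sum_{i,j}(V^*PV)_{ij}B_iB_j^*$ satisfies $\eps^{-2}\big(-\delta^{\mathcal{W}}(Y)-u\sigma(Y)\big)\approx\Tr(\mathsf{A}_uP)$.
\end{prop}

\Proof We begin with the upper bound. Let $e$ be an effect. The operator $\bJ\sum_iW_iW_i^*\bJ$ is at most one and commutes with $e$. By \eqref{row},
\begin{equation}\label{up1}
\eps^{-2}\sigma(e)\geq\eps^{-2}\sum_i\scal{\bJ W_i^*\bO}{e\,\bJ W_i^*\bO}\approx\Tr\big[D\Pi D\,e^-\big].
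\end{equation}
Put $Z=D^{-1}(SS^*-P\mathsf{A}_uP)D^{-1}$. Since $\mathsf{A}_u\leq P\mathsf{A}_uP$, we have $Z\leq u$, and hence $\Pi Z\Pi\leq u\Pi$. By Lemma \ref{LBS}(ii), $Z-\Pi Z\Pi$ has negligible trace norm. Consequently
\begin{equation}\label{up2}
SS^*\leq P\mathsf{A}_uP+uD\Pi D+\mathsf{R},
\end{equation}
where $\mathsf{R}$ is self-adjoint with negligible trace norm. Since $e^+\geq0$, \eqref{win} gives $-\delta^{\mathcal{W}}(e)\leq\eps^2\Tr[SS^*e^-]$. Combine this with \eqref{up1}, \eqref{up2} and $0\leq e^-\leq1$. It follows that $\eps^{-2}(-\delta^{\mathcal{W}}(e)-u\sigma(e))$ is at most $\Tr(\mathsf{A}_uP)$ plus a negligible term, uniformly in $e$.

For the lower bound, let $X_i$ be either family of Lemma \ref{Lrow}. Put $E=V^*PV$ and $Y=\sum_{i,j}E_{ij}X_iX_j^*$. As $0\leq E\leq1$, the operator $Y$ is positive, and it is an effect when $X_i=W_i$. The first relation in \eqref{row} and Lemma \ref{LBS}(ii) give
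\begin{equation*}
\eps^{-2}\sigma(Y)\approx\sum_{i,j}E_{ij}\scal{Df_j}{Df_i}=\Tr\big[D^2\,\Pi P\Pi\big]\approx\Tr\big[D^2P\big].
\end{equation*}
The other two relations give $V^*Y^+V\approx0$ and $V^*Y^-V\approx GEG$. By Lemma \ref{LBS}(ii), we may replace $SS^*$ by $\Pi SS^*\Pi=V(V^*SS^*V)V^*$ in \eqref{win}. Thus
\begin{equation*}
-\eps^{-2}\delta^{\mathcal{W}}(Y)\approx\Tr\big[V^*SS^*V\,GEG\big]=\Tr\big[SS^*\,\Pi^2P\Pi^2\big]\approx\Tr\big[SS^*P\big].
\end{equation*}
Subtracting $u$ times the previous relation proves both remaining claims. \qed

\medskip
All the ingredients of the main theorem are now at hand.

\begin{theorem}\label{Tmain}
Assume Hypotheses {\bf I)} and {\bf II)}. For every $p$, as $r\to\infty$,
\begin{equation}\label{main}
\mathcal{E}(r)=\frac{\nu\,(mr)^2}{\pi^2}\Big[K_0(mr)^2+\frac{K_0(mr)K_1(mr)}{mr}-K_1(mr)^2\Big]\Big(1+O(r^{-p})\Big).
\end{equation}
In particular $\mathcal{E}(r)\sim\nu\,\ex{-2mr}/(4\pi mr)$. With $\nu=1$, the formula holds for the free scalar field, for the Ising model and for the Sinh-Gordon model at every coupling.
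\end{theorem}

\Proof Take $n$ so large that $\eta=x^{C_1-\pi n/4}$ tends to zero. By Proposition \ref{Pwin}, every effect $e$ satisfies
\begin{equation*}
-\delta^{\mathcal{W}}(e)-(1+\eta)\sigma(e)-\eta\eps^2\;\leq\;-\omega_r^\Gamma(e)\;\leq\;-\delta^{\mathcal{W}}(e)-(1-\eta)\sigma(e)+\eta\eps^2 .
\end{equation*}
Take the supremum over $e$, and apply Proposition \ref{Pmain} and Lemma \ref{LBS}(i) with $u=1\pm\eta$. This gives $\mathfrak{n}(r)=\eps^2\big(\Tr\mathsf{L}^2+O(\eta)\big)$.

By \eqref{traces} and \eqref{defB}, $\Tr\mathsf{L}^2\sim\nu/(8\pi x)$. Since $n$ is arbitrary and $C_1$ does not depend on it, $\mathfrak{n}(r)=\nu\mathcal{B}(x)(1+O(x^{-p}))$ for every $p$. Finally, \eqref{neg} gives $\mathcal{E}(r)=2\mathfrak{n}(r)+O(\mathfrak{n}(r)^2)$. \qed

\medskip
We offer a heuristic explanation, not used above, of the factor two between \eqref{main} and \cite{BCD}. According to \eqref{BS}, the partial transpose behaves as if it had the negative eigenvalues $-\eps^2t_j^2$. Each of them contributes a term of order $\ex{-2qmr}$ to the $q$-th moment. For integer $q\geq2$ such terms lie far below the two-particle approximation, but at $q=1$ they are of the same order. So the truncation of the form factor series cannot be exchanged with the continuation in $q$.

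For the free field, a formal diagonalisation of the partially transposed covariance leads again to \eqref{BS}, with $\lambda u$ replaced by $\lambda(1-\lambda)$. We have not justified that computation, and record its outcome as a conjecture.

\begin{conj}
For the free scalar field of mass $m$ and every $r>0$, one has $\mathcal{E}(r)=-\frac12\ln\det\big(1-4\eps^2\mathsf{L}^2\big)$.
\end{conj}

At large distance this agrees with Theorem \ref{Tmain}. At short distance, a Szeg\H{o}-type evaluation of the determinant gives $-\frac14\ln(mr)$, the conformal behaviour of \cite{CCT} at central charge one.

\subsection{The distance to the separable states}\label{S43}

A normal state of $\M'\,\overline{\otimes}\,\M$ is separable if it is a norm limit of convex combinations of products of normal states. Let $\mathfrak{d}(r)$ be the norm distance from $\omega_r$ to the set of these states. The relative entropy of entanglement $E_R(r)$ is the infimum of the relative entropy of $\omega_r$ with respect to them \cite{HS}.

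\begin{theorem}\label{Tsep}
Assume Hypotheses {\bf I)} and {\bf II)}. There are $c,C>0$ such that, for $r$ large,
\begin{equation}
c\,r^{-7}\ex{-2mr}\leq\mathfrak{d}(r)\leq C\big(r^3\ex{-2mr}+\ex{-\mu r}\big),\qquad\qquad E_R(r)\geq c\,r^{-14}\ex{-4mr}.
\end{equation}
If $\mu$ can be taken arbitrarily close to $2m$, then $r^{-1}\ln\mathfrak{d}(r)\to-2m$.
\end{theorem}

\Proof Let $Y$ be the operator of Proposition \ref{Pmain} for $u=1+\eta$. It is a sum of elementary tensors whose norms add up to $O(x^6)$. Choose $n$ so that $\eta x^7\to0$. Propositions \ref{Pwin} and \ref{Pmain} and Lemma \ref{LBS}(i) give
\begin{equation*}
-\omega_r^\Gamma(Y)\geq-\delta^{\mathcal{W}}(Y)-(1+\eta)\sigma(Y)-\eta\|Y\|\eps^2\geq c\,\eps^2/x .
\end{equation*}
Let $Y^\Gamma\in\M'\otimes\M$ be obtained by transposing the first factor of $Y$. Then $\|Y^\Gamma\|=O(x^6)$ and $\omega_r(Y^\Gamma)=\omega_r^\Gamma(Y)$, whereas every separable state is non-negative on $Y^\Gamma$. This proves the lower bound on $\mathfrak{d}(r)$. Pinsker's inequality $E_R\geq\mathfrak{d}^2/2$ gives the bound on $E_R$.

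For the upper bound, note that transposing the first factor preserves separability and the norm of a product functional. We may therefore work with $\omega_r^\Gamma$, provided that errors are bounded by sums of norms of product functionals. Discard $\delta^>$ and the terms of \eqref{cells} with $\max(|i|,|j|)>2x$. By Lemma \ref{Ltrunc} and \eqref{two}, this costs $O(\ex{-\mu r}+\eps^2)$.

The vector $g=\sum_{|j|\leq2x}g_{j,a,\theta}$ is $J$-invariant and $\|g\|^2\leq x$. Hence what remains is an average, over $a$ and $\theta$, of functionals $\sigma+\eps'\varphi\otimes\varphi$. Here $\eps'=2x\sum_aK_0(m_ar)$ is of order $x^{1/2}\eps$, and $\varphi(A)=x^{-1/2}\scal{g}{\xi_A}$ is hermitian and normal, with $|\varphi(A)|\leq\|\xi_A\|$. By convexity, it suffices to treat one such functional.

Let $\mathcal{O}$ be the convex set of hermitian normal functionals on $\M$ lying between $-\omega$ and $\omega$. If $A=A^*$ and $\|A\|\leq1$, then $B\mapsto\scal{\xi_A}{\xi_B}$ belongs to $\mathcal{O}$, by Lemma \ref{Lbasic}(iii). The Hahn--Banach theorem thus gives, for $L>0$,
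\begin{equation*}
\operatorname{dist}(\varphi,L\mathcal{O})\leq\sup_{A=A^*,\,\|A\|\leq1}\big(\|\xi_A\|-L\|\xi_A\|^2\big)\leq\frac1{4L}.
\end{equation*}
Taking $L=2^p$ and telescoping, we obtain $\varphi=\sum_{p\geq0}\varphi_p$ with $\varphi_p\in2^{p+1}\mathcal{O}$ and $\|\varphi_p\|\leq3\cdot2^{-p}$.

Let $M=O(x)$ be the largest integer such that $8\eps'(M+1)2^M\leq1$. Then $\sigma+\eps'\sum_{p+q\leq M}\varphi_p\otimes\varphi_q$ is a convex combination of functionals of the form
\begin{equation*}
\sigma+o_1\otimes o_2=\tfrac12(\omega+o_1)\otimes(\omega+o_2)+\tfrac12(\omega-o_1)\otimes(\omega-o_2),\qquad o_1,o_2\in\mathcal{O}.
\end{equation*}
It is therefore positive and separable. The terms with $p+q>M$ have total norm at most $C\eps'(M+1)2^{-M}$, which is $O(\eps'^2M^2)=O(x^3\eps^2)$ by the maximality of $M$. Normalising the separable functional at most doubles the error. \qed

\section{Conclusion}

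We have computed the logarithmic negativity of two distant half-lines, to all orders in $1/r$, in every massive 1+1 dimensional theory that satisfies Hypotheses {\bf I)} and {\bf II)}. The answer is universal and is twice the replica prediction. For the Sinh-Gordon model and the other examples of Subsection \ref{S22}, it is unconditional. The result comes from the exchange of a single particle of boost energy close to $mr/\pi$, and any $S$-matrix dependence is confined to the error term.

Several questions remain. Our error term hides the contributions of the heavier particles. We have not treated the second formula of \cite{BCD}, which concerns adjacent regions, nor the convergence of lattice negativities to the continuum quantity studied here. Finally, Theorem \ref{Tsep} bounds the relative entropy of entanglement only from below, and we do not know whether its exponent $4m$ is sharp.

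\appendix

\section{Auxiliary results on the Cauchy kernel}\label{App}

The bound $0\leq\mathsf{L}\leq1/2$ follows from $0\leq T\leq1$. Since $\int\ex{\ii k\theta}\dd k/\cosh\pi k=1/\cosh(\theta/2)$, the operator $\eps\mathsf{L}$ acts on each of the $\nu$ species through the kernel
\begin{equation}
\frac{\ex{-\frac x2(\cosh\theta+\cosh\theta')}}{4\pi\cosh\frac{\theta-\theta'}2}.
\end{equation}
In the variables $\ex{\theta}$, this is a weighted Cauchy kernel, familiar from the correlation functions of the Ising model \cite{WMTB}. Integration along the diagonal gives $\Tr\mathsf{L}=\nu\,\ex{x}K_0(x)/2\pi=O(1)$.

To compute the trace of the square, put $\theta=w+v$ and $\theta'=w-v$ and integrate over $w$. This gives
\begin{equation}
\eps^2\Tr\mathsf{L}^2=\frac\nu{4\pi^2}\,f(x),\qquad f(x)=\int_\R\frac{K_0(2x\cosh v)}{\cosh^2v}\,\dd v .
\end{equation}
Bessel's equation and Nicholson's formula $\int_\R K_0(2x\cosh v)\dd v=K_0(x)^2$ imply $(xf')'=4xK_0^2$.

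Now let $\tilde f=4\pi^2\mathcal{B}=2(x^2K_0^2+xK_0K_1-x^2K_1^2)$. The relations $K_0'=-K_1$ and $K_1'=-K_0-K_1/x$ give $\tilde f'=2x(K_0^2-K_1^2)$, and then $(x\tilde f')'=4xK_0^2$. Thus $f-\tilde f$ is an affine function of $\ln x$. It vanishes at infinity, so $f=\tilde f$, which proves \eqref{traces}. Laplace's method gives $f(x)\sim\pi\ex{-2x}/2x$, which is the asymptotics stated in \eqref{defB}.

\begin{thebibliography}{99}

\bibitem{AL} S. Alazzawi and G. Lechner, \emph{Inverse scattering and local observable algebras in integrable quantum field theories}, Commun. Math. Phys. {\bf 354} (2017), 913--956.

\bibitem{Ar} H. Araki, \emph{Mathematical theory of quantum fields}, Oxford University Press, 1999.

\bibitem{BC} D. Bianchini and O. A. Castro-Alvaredo, \emph{Branch point twist field correlators in the massive free boson theory}, Nucl. Phys. B {\bf 913} (2016), 879--911.

\bibitem{BCD} O. Blondeau-Fournier, O. A. Castro-Alvaredo and B. Doyon, \emph{Universal scaling of the logarithmic negativity in massive quantum field theory}, J. Phys. A {\bf 49} (2016), 125401; arXiv:1508.04026.

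\bibitem{Bo} H.-J. Borchers, \emph{The CPT-theorem in two-dimensional theories of local observables}, Commun. Math. Phys. {\bf 143} (1992), 315--332.

\bibitem{BDL} D. Buchholz, C. D'Antoni and R. Longo, \emph{Nuclear maps and modular structures I}, J. Funct. Anal. {\bf 88} (1990), 233--250.

\bibitem{BL} D. Buchholz and G. Lechner, \emph{Modular nuclearity and localization}, Ann. Henri Poincar\'e {\bf 5} (2004), 1065--1080.

\bibitem{CCT} P. Calabrese, J. Cardy and E. Tonni, \emph{Entanglement negativity in quantum field theory}, Phys. Rev. Lett. {\bf 109} (2012), 130502.

\bibitem{CCD} J. L. Cardy, O. A. Castro-Alvaredo and B. Doyon, \emph{Form factors of branch-point twist fields in quantum integrable models and entanglement entropy}, J. Stat. Phys. {\bf 130} (2008), 129--168.

\bibitem{Do} B. Doyon, \emph{Bi-partite entanglement entropy in massive two-dimensional quantum field theory}, Phys. Rev. Lett. {\bf 102} (2009), 031602.

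\bibitem{HS} S. Hollands and K. Sanders, \emph{Entanglement measures and their properties in quantum field theory}, Springer, 2018; arXiv:1702.04924.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{KS} K. K. Kozlowski and A. Simon, \emph{On multipoint correlation functions in the Sinh-Gordon 1+1 dimensional quantum field theory}, arXiv preprint, February 2025.

\bibitem{Le} G. Lechner, \emph{Construction of quantum field theories with factorizing S-matrices}, Commun. Math. Phys. {\bf 277} (2008), 821--860.

\bibitem{PW} L. Panebianco and B. Wegener, \emph{Entanglement entropy in CFT and modular nuclearity}, arXiv:2108.09074.

\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, second edition, American Mathematical Society, 2005.

\bibitem{VeW} R. Verch and R. F. Werner, \emph{Distillability and positivity of partial transposes in general quantum field systems}, Rev. Math. Phys. {\bf 17} (2005), 545--576.

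\bibitem{ViW} G. Vidal and R. F. Werner, \emph{Computable measure of entanglement}, Phys. Rev. A {\bf 65} (2002), 032314.

\bibitem{WMTB} T. T. Wu, B. M. McCoy, C. A. Tracy and E. Barouch, \emph{Spin-spin correlation functions for the two-dimensional Ising model: exact theory in the scaling region}, Phys. Rev. B {\bf 13} (1976), 316--374.

\end{thebibliography}

\end{document}
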